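\documentclass[12pt,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{\bf Theorem}[section]
\newtheorem{proposition}[theorem]{\bf Proposition}
\newtheorem{corollary}[theorem]{\bf Corollary}
\newtheorem{lemma}[theorem]{\bf Lemma}
\theoremstyle{remark}
\newtheorem{definition}[theorem]{\bf Definition}
\newtheorem{example}[theorem]{\bf Example}
\newtheorem{remark}[theorem]{\bf Remark}

\newcommand{\bydef}{\stackrel{\text{def}}{=}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\bW}{\boldsymbol{W}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\ep}{\varepsilon}

\begin{document}
\title[No Pick Theorem for the Numerical Radius]{Interpolation, Algebraic Degree, and the Absence of a Pick Theorem in the Numerical Radius Unit Ball}
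\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Pick's theorem decides a matrix interpolation problem by a positivity test whose form does not depend on the size $d$ of the targets. Ahmed, Bhowmik, Das and Sau showed that the natural analogue of this test fails for holomorphic functions with values in the numerical radius unit ball. We prove that it cannot be repaired. For any $N\ge2$ nodes, no finite system of polynomial matrix inequalities in finitely many auxiliary matrices, quantified either existentially or universally, decides solvability for all $d$.

The obstruction is quantitative. Any description of the solvable data, or of the unsolvable data, by real polynomial equations of bounded degree needs at least a constant multiple of $d^2\log d$ variables. The proof finds the characteristic polynomial of a matrix pencil in the second-order expansion of the minimal interpolation norm.

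Finally, we settle the same question for all the operator radii $w_\rho$, $1\le\rho\le\infty$. A Pick-type criterion exists precisely for the operator norm and the spectral radius. For $\rho\notin\{1,2,\infty\}$ the solvable data do not even form a semialgebraic set, already for two nodes and $2\times2$ targets.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Fix distinct points $\lambda_1,\dots,\lambda_N$ of the open unit disk $\D$. By the matrix form of Pick's theorem \cite{Pick,Sarason}, matrices $W_1,\dots,W_N\in M_d$ are the values at these points of a holomorphic function of norm at most one exactly when
\begin{equation}\label{eq:Pick}
\left[\frac{I_d-W_jW_k^*}{1-\lambda_j\overline{\lambda_k}}\right]_{j,k=1}^N\succeq0 .
\end{equation}
One finite formula thus settles the problem for every $d$. In other interpolation problems a single matrix no longer suffices, and two kinds of substitutes have been found. The first asks that a matrix inequality hold for \emph{some} choice of auxiliary matrices. Agler's theorem on the bidisk \cite{AM}, the criteria coming from finitely many test functions \cite{DM}, and the spectral interpolation theorem of Bercovici, Foias and Tannenbaum \cite{BFT} are of this kind. The second asks for the positivity of \emph{every} member of a family of Pick matrices. It goes back to Abrahamse \cite{Abrahamse}, and algebraic families appear in constrained interpolation \cite{DPRS,BBtH}.

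Recently Ahmed, Bhowmik, Das and Sau \cite{ABDS} replaced the operator norm by the numerical radius $\nu(T)=\sup_{\|x\|=1}|\langle Tx,x\rangle|$. Their \emph{$\nu$-interpolation problem} asks for $F\in H^\infty(\D,M_d)$ with
\[
F(\lambda_j)=W_j\quad(1\le j\le N)\qquad\text{and}\qquad \|F\|_{\nu,\infty}\bydef\sup_{z\in\D}\nu(F(z))\le1 .
\]
They found a natural necessary condition that can be written in both of the above forms, and showed that it is not sufficient \cite[Theorem~2.4 and Example~2.5]{ABDS}. They then gave two exact criteria \cite[Theorems~4.3 and~4.5]{ABDS}. Both are infinite-dimensional: one involves two unknown $H^\infty$ functions, and the other a distance in $L^1$. This leaves the basic question of whether some better choice of matrix inequalities gives a Pick theorem for the numerical radius.

Our main result (Theorem~\ref{thm:main} and Corollary~\ref{cor:main}) is that no choice does.
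\begin{quote}
\emph{For $N\ge2$, no finite system of polynomial matrix inequalities in the data and finitely many auxiliary $d\times d$ matrices, whether required for some or for all values of the auxiliary matrices, decides the $\nu$-interpolation problem for every $d$.}
\end{quote}
The inequalities may be non-linear and non-convex. They may involve transposes, traces and entrywise products, and their coefficients may depend on the nodes and on $d$. In particular, the failure of commutant lifting observed in \cite[Remark~2.6]{ABDS} cannot be overcome by characterizing the liftable operators through other matrix inequalities.

A criterion of this sort would use $O(d^2)$ real variables. We show that if the solvable data, or the unsolvable data, form a projection of a real algebraic set in $\R^s$ defined in degree $\delta\ge2$, then
\begin{equation}\label{eq:intro}
s\log\delta\ \ge\ c_0\, d^2\log d\qquad(d\ge192),
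\end{equation}
with an absolute constant $c_0>0$. The source of \eqref{eq:intro} is a two-sided phenomenon. Near the numerical contraction $\left[\begin{smallmatrix}0&2I\\0&0\end{smallmatrix}\right]$, the second-order behaviour of the minimal interpolation norm is governed by a Toeplitz operator
\[
\psi\longmapsto \Pi_+(K\psi+\psi B)
\]
on matrix-valued $H^2$, with one weight acting on the left and another on the right (Section~\ref{sec:second}). The inverse of this operator evaluates the resolvent of a matrix pencil on a two-dimensional grid. By a theorem of Ovsienko \cite{Ovsienko} and Moreau \cite{Moreau}, the characteristic polynomial of a pencil imposes many independent conditions, and this produces systems with $d^{\,c d^2}$ solutions (Section~\ref{sec:main}). Bounded-degree systems in $O(d^2)$ variables have only $2^{O(d^2)}$ isolated solutions.

The use of degree as a lower bound for complexity is due to Strassen \cite{Strassen}; see \cite{BenOr} for real inequalities. For semidefinite representations of convex sets it was developed by Gouveia, Parrilo and Thomas \cite{GPT} and by Fawzi and Safey El Din \cite{FS}. The version in Section~\ref{sec:Hilbert} needs no convexity of the description and is stable under limits. Its regularization by even powers is borrowed from the critical point method \cite{BPR}, and the rescaling in Section~\ref{sec:second} is in the spirit of \cite{Frankel}. Dimension-free convex inequalities without auxiliary variables were classified by Helton and McCullough \cite{HM}, and their projections were studied in \cite{HKM}.

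The operator norm, the numerical radius and the spectral radius are the members $w_1$, $w_2$ and $w_\infty$ of the scale of operator radii \cite{Holbrook,NF}. In Section~\ref{sec:radii} we treat the rest of the scale. Following Cole and Wermer \cite{CW}, one may ask for much less than a Pick theorem, namely that the solvable data form a semialgebraic set. Theorem~\ref{thm:radii} shows that even this fails for $\rho\notin\{1,2,\infty\}$. Hence (Corollary~\ref{cor:class}) \emph{the theorems of Pick and of Bercovici, Foias and Tannenbaum cover the only two operator radii that admit a Pick-type criterion.}

For the numerical radius, our results concern exact criteria and their growth with $d$. They do not exclude a criterion for one fixed $d$, or criteria that use alternating quantifiers or transcendental functions. Approximate criteria do exist (Proposition~\ref{prop:approx}).

\section{Pick-type criteria and their algebraic complexity}\label{sec:criteria}

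Throughout, $N\ge2$ and the nodes are fixed. After an automorphism of $\D$ we may and do assume that $\lambda_1=0$. We write $m$ for normalized Lebesgue measure on the unit circle $\T$, and identify bounded holomorphic functions with their boundary values. For $\bW=(W_1,\dots,W_N)\in M_d^N$ put
\[
\gamma(\bW)\bydef\inf\{\|F\|_{\nu,\infty}: F\in H^\infty(\D,M_d),\ F(\lambda_j)=W_j\text{ for all }j\}.
\]
This is a norm on $M_d^N$, and the infimum is attained by Montel's theorem. So the problem is solvable exactly when $\gamma(\bW)\le1$. We allow a criterion to give either answer on extremal data.

\begin{definition}\label{def:decide}
A set $S\subset M_d^N$ \emph{decides} the problem if
\[
\{\gamma<1\}\subset S\subset\{\gamma\le1\}.
\]
\end{definition}

\begin{definition}\label{def:criterion}
A \emph{matrix condition of order $k$} is a Boolean combination of at most $k$ statements $L\succeq0$ or $L\succ0$. Here each $L$ is a self-adjoint matrix of size at most $kd$. Its entries are polynomials of degree at most $k$ in the real and imaginary parts of the entries of $\bW$ and of auxiliary matrices $Y_1,\dots,Y_k\in M_d$.

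The condition is an \emph{existential} (respectively, \emph{universal}) \emph{criterion} if the set of $\bW$ satisfying it for some (respectively, all) $Y_1,\dots,Y_k$ decides the problem. The problem \emph{admits a Pick-type criterion} if there is one $k$ such that a criterion of order $k$, of either kind, exists for every $d$.
\end{definition}

The same definitions apply with any other gauge in place of $\nu$. An equation between matrices is a conjunction of inequalities, so inverses and square roots can be introduced as auxiliary matrices.

\begin{example}\label{ex:known}
For the operator norm, \eqref{eq:Pick} is a Pick-type criterion. For the spectral radius, the theorem of \cite{BFT} says that $\gamma(\bW)<1$ if and only if there are invertible $Y_j$ for which the Pick matrix of the targets $Y_jW_jY_j^{-1}$ is positive definite. This is an existential Pick-type criterion. For the numerical radius, the necessary condition of \cite{ABDS},
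\[
\left[\frac{2I_d-\omega W_j-\overline{\omega}W_k^*}{1-\lambda_j\overline{\lambda_k}}\right]_{j,k=1}^N\succeq0\qquad\text{for all }\omega\in\T,
\]
is a universally quantified matrix condition of bounded order. Its reformulation in \cite[Theorem~2.4(iii)]{ABDS} is an existentially quantified one.
\end{example}

\begin{definition}\label{def:description}
A subset of a real vector space has an \emph{$(s,\delta)$-description} if it is a linear image of the set of common zeros in $\R^s$ of some real polynomials of degree at most $\delta$.
\end{definition}

\begin{lemma}\label{lem:encode}
If a criterion of order $k$ exists in dimension $d$, then some deciding set, or its complement, has an $(s,\delta)$-description with $s\le c_kNd^2$ and $\delta\le c_k$. The constant $c_k$ depends only on $k$.
\end{lemma}

\begin{proof}
Passing to the complement turns a universal quantifier into an existential one. The statements $L\succeq0$ and $L\succ0$ say that $L=R^*R$ for some $R$, with $RR'=I$ for some $R'$ in the second case. Their negations say that $\langle Lv,v\rangle=-1$ for some $v$, and that $\langle Lv,v\rangle=-u^2$ for some unit vector $v$ and real $u$. Summing squares, each of the four becomes the vanishing of one non-negative polynomial, with $O(k^2d^2)$ new variables. Conjunctions correspond to sums of these polynomials and disjunctions to products. The number of such operations is bounded in terms of $k$.
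\end{proof}

Before turning to lower bounds, we note that only exactness is at stake.

\begin{proposition}\label{prop:approx}
For every $\ep\in(0,1)$ there is an order $k$, independent of $d$, and a system of linear matrix inequalities of that order which is feasible when $\gamma(\bW)\le1-\ep$ and infeasible when $\gamma(\bW)>1$.
\end{proposition}

\begin{proof}
Ask for a polynomial interpolant $F$ and a self-adjoint trigonometric polynomial $Z$, both of degree at most $n$, such that
\[
\mathcal M\bydef\begin{bmatrix}Z&F\\F^*&2I_d-Z\end{bmatrix}\succeq0\quad\text{on }\T .
\]
By the matrix Fej\'er--Riesz theorem \cite{Rosenblatt}, this means that $\mathcal M(\zeta)=\sum_{i,j=0}^n\zeta^{j-i}G_{ij}$ for some $[G_{ij}]\succeq0$. The conditions are therefore linear. They imply $\|F\|_{\nu,\infty}\le1$ by Ando's theorem \cite{Ando}.

Conversely, let $F$ be an interpolant with $\|F\|_{\nu,\infty}\le1-\ep$. Factor $F=(1-\ep)\Phi_1G\Phi_2$ with $\|G\|_\infty\le1$ and $\Phi_1\Phi_1^*+\Phi_2^*\Phi_2\preceq2I_d$ on $\T$, as in \cite[Corollary~3.9]{ABDS}. Then $Z=(1-\ep)\Phi_1\Phi_1^*+\ep I_d$ gives $\mathcal M\succeq\ep I$, and the Fej\'er means of order $n$ inherit this inequality. They change the values at the nodes by $O(1/n)$, uniformly in $d$. For large $n$, a Lagrange polynomial of norm at most $\ep$ restores these values.
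\end{proof}

\section{Hilbert functions of gradient graphs}\label{sec:Hilbert}

For a subset $Z$ of a finite-dimensional vector space, let $H_Z(k)$ be the dimension of the space of restrictions to $Z$ of complex polynomials of degree at most $k$. This number does not increase when $Z$ is replaced by a subset or by an affine image. The first lemma bounds it from above for the gradient of a limit of optimal value functions.

\begin{lemma}\label{lem:upper}
Let $V_j\subset\R^n\times\R^s$ be zero sets of polynomials of degree at most $\delta$, and let $u_j$ be affine functions on $\R^s$. Suppose that
\[
f_j(x)\bydef\inf\{u_j(y):(x,y)\in V_j\}
\]
converges uniformly on a closed ball $\mathbb B\subset\R^n$ to a function $g$ that is $C^2$ near $\mathbb B$. Then the graph $\Gamma$ of $\nabla g$ over the interior of $\mathbb B$ satisfies
\[
H_\Gamma(k)\le(2\delta+1)^{n+s}\binom{k+n}{n}\qquad(k\ge0).
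\]
\end{lemma}

\begin{proof}
Let $E_j$ be the sum of the squares of finitely many polynomials of degree at most $\delta$ defining $V_j$. Choose $M$ so that $g+M|x|^2$ is strictly convex on $\mathbb B$. Write $z=(x,y)$, and for $w\in\R^n$ and $\eta,t>0$ put
\[
\Theta_w(z)=u_j(y)+M|x|^2-\langle w,x\rangle+\eta\sum_{a=1}^{n+s}z_a^{2\delta+2}+tE_j(z).
\]
Let $Z=Z(j,\eta,t)$ be the set of pairs $(w,z)$ with $\nabla\Theta_w(z)=0$. On $Z$, each $z_a^{2\delta+1}$ equals a polynomial in $(w,z)$ of smaller total degree. So every polynomial of degree at most $k$ agrees on $Z$ with a combination of monomials $w^\alpha z^\beta$ with $|\alpha|\le k$ and all $\beta_a\le2\delta$. Thus $H_Z(k)$ obeys the asserted bound.

Let $x_0$ be an interior point of $\mathbb B$ and put $w=\nabla g(x_0)+2Mx_0$. Then $x_0$ is the unique minimizer on $\mathbb B$ of $g+M|x|^2-\langle w,x\rangle$. Consider the minimizers of $\Theta_w$ on $\mathbb B\times\R^s$. For fixed $j$ and $\eta$ they stay bounded as $t\to\infty$. Their limit points lie in $V_j$ and minimize $\Theta_w-tE_j$ on $V_j\cap(\mathbb B\times\R^s)$. As $\eta\to0$, the $x$-components of these points become almost minimizers of $f_j+M|x|^2-\langle w,x\rangle$ on $\mathbb B$.

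By uniform convergence, the $x$-component of a minimizer is therefore as close to $x_0$ as we wish, provided that $j$ is large, then $\eta$ is small, and then $t$ is large. In particular it is interior to $\mathbb B$, so $(w,z)\in Z$.

One choice of $(j,\eta,t)$ serves for any finite number of points $x_0$. Choose $H_\Gamma(k)$ points of $\Gamma$ at which polynomials of degree at most $k$ take arbitrary values. This property is stable under small perturbations of the points. Hence it holds for nearby points in the image of $Z$ under the linear map $(w,z)\mapsto(x,w-2Mx)$, and $H_\Gamma(k)\le H_Z(k)$.
\end{proof}

The second lemma converts such a bound into a bound for multiplicities. Here $\mathcal O$ denotes the ring of holomorphic germs at the point in question.

\begin{lemma}\label{lem:count}
Let $\Omega\subset\C^n$ be a connected open set, and let $U\subset\Omega$ be a non-empty open subset of $\R^n$. Let $\Phi$ be a holomorphic immersion of $\Omega$ into a vector space such that $H_{\Phi(U)}(k)\le D\binom{k+n}{n}$ for all $k$. If $G_1,\dots,G_n$ are affine functions of $\Phi$ with an isolated common zero in $\Omega$, then at that zero
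\[
\dim\mathcal O/(G_1,\dots,G_n)\le D .
\]
\end{lemma}

\begin{proof}
Call this dimension $h$. Since $\Phi$ is an immersion, the quotient has a basis $e_1,\dots,e_h$ of polynomials in $\Phi$, say of degree at most $k_0$. The ring $\mathcal O$ is a finite free module over the ring of convergent power series in $G_1,\dots,G_n$ (see \cite[\S23]{Matsumura}), and the $e_a$ form a basis by Nakayama's lemma. So the germs $e_aG^\alpha$ are linearly independent. By the identity theorem these functions are linearly independent on $U$. Therefore
\[
h\binom{k+n}{n}\le H_{\Phi(U)}(k+k_0)\le D\binom{k+k_0+n}{n}.
\]
Let $k\to\infty$.
\end{proof}

\section{The second-order structure of the minimal interpolation norm}\label{sec:second}

In this section $p\ge3$ and $d\ge4p$. We compute a rescaled limit of $\gamma$ to which Lemma~\ref{lem:upper} applies.

\subsection{Block weighted shifts}
For a $2p\times p$ matrix $P$ and a $p\times2p$ matrix $Q$, define
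\[
T(P,Q)\bydef\begin{bmatrix}0&2Q&0\\0&0&2P\\0&0&0\end{bmatrix}\oplus0
\quad\text{on }\ \C^p\oplus\C^{2p}\oplus\C^p\oplus\C^{d-4p}.
\]

\begin{lemma}\label{lem:shift}
We have $\nu(T(P,Q))^2=\|PP^*+Q^*Q\|$. If $A\in M_d$ has blocks $A_{ij}$ in the above decomposition, then $\nu\bigl(T(\tfrac12A_{23},\tfrac12A_{12})\bigr)\le\nu(A)$.
\end{lemma}

\begin{proof}
By compression we may assume $d=4p$. For $\omega\in\T$ let $D_\omega=\diag(\omega^2I_p,\omega I_{2p},I_p)$. Since $D_\omega TD_\omega^*=\omega T$ for $T=T(P,Q)$, we get
\[
\nu(T)=\|\re T\|=\bigl\|\begin{bmatrix}Q^*&P\end{bmatrix}\bigr\|.
\]
The second claim follows by averaging $\overline\omega D_\omega AD_\omega^*$ over $\omega$.
\end{proof}

\subsection{A two-sided Toeplitz problem}
Put
\[
q(z)=\prod_{j=2}^N(1-\overline{\lambda_j}z),\qquad d\mu=|q|^{-2}\,dm .
\]
By the residue theorem, if $f\in H^\infty$ and $|k|\le N-1$, then $\int\zeta^kf\,d\mu$ depends only on the values of $f$ at the nodes. We give $H^2(\D,M_p)$ the Hilbert--Schmidt inner product, and write $\Pi_+$ for the orthogonal projection of $L^2(\T,M_p)$ onto it.

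Let $\mathcal C$ be the real vector space of triples $c=(B,K,C)$, where $B$ and $K$ are self-adjoint $M_p$-valued trigonometric polynomials of degree at most $N-1$, and
\[
C(z)=\sum_{j=1}^N(1-\overline{\lambda_j}z)^{-1}C_j,\qquad C_j\in M_p .
\]
Constant functions $C$ are allowed, since $\lambda_1=0$. Let $\mathcal X$ be the real vector space of the values at the nodes of triples $(S_1,S_2,\psi)$ in $H^\infty(\D,M_p)$ with $S_1(0)$ and $S_2(0)$ self-adjoint. If $x\in\mathcal X$ is represented by $(S_1,S_2,\psi)$, then
\[
[c,x]\bydef2\re\langle\psi,C\rangle-2\re\int_\T\tr(BS_1+KS_2)\,d\mu
\]
does not depend on the representative. No non-zero $c$ annihilates $\mathcal X$, and both spaces have dimension $(6N-2)p^2$. So the pairing is non-degenerate. Let $e\in\mathcal X$ be represented by $(-I,-I,0)$, so that
\[
[c,e]=2\int_\T\tr(B+K)\,d\mu .
\]

In the complexification of $\mathcal C$, the trigonometric polynomials $B$ and $K$ are arbitrary, and $C$ is accompanied by an independent copy of its conjugate. Write $\|\cdot\|_W$ for the sum of the operator norms of the Fourier coefficients, and let $\Omega$ be the convex open subset of the complexification on which
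\[
\|B-I\|_W+\|K-I\|_W<1 .
\]
For $c\in\Omega$ define
\begin{equation}\label{eq:toeplitz}
\mathcal T_c\psi\bydef\Pi_+(K\psi+\psi B),\qquad\psi_c\bydef\mathcal T_c^{-1}C .
\end{equation}
The operator $\mathcal T_c-2$ has norm less than one both on $H^2$ and on the analytic Wiener algebra. Hence $\psi_c$ has absolutely summable coefficients and depends holomorphically on $c$.

If $c\in\Omega$ is real, then $B$ and $K$ are positive definite on $\T$, and $\psi_c$ is the unique maximizer on $H^2$ of
\[
J_c(\psi)\bydef2\re\langle\psi,C\rangle-\langle K\psi+\psi B,\psi\rangle .
\]
In this case put $\phi=q\psi_c$. Let $S_1,S_2$ be the functions in the analytic Wiener algebra that are self-adjoint at $0$ and satisfy
\begin{equation}\label{eq:S}
S_1+S_1^*=\phi^*\phi,\qquad S_2+S_2^*=\phi\phi^*\qquad\text{on }\T .
\end{equation}
Let $x(c)\in\mathcal X$ be represented by $(S_1,S_2,\psi_c)$. Then
\begin{equation}\label{eq:envelope}
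[c',x(c)]=J_{c'}(\psi_c)\qquad(c'\in\mathcal C).
\end{equation}
The right side is a polynomial expression in $\psi_c$ and its conjugate, and the conjugate of $\psi_{\bar c}$ is holomorphic in $c$. So $x(c)$ extends holomorphically to $\Omega$. The entries of $\psi_c(0)$ are linear functions of $x(c)$, and these linear functions vanish at $e$.

\subsection{The rescaled limit}
For $\ep>0$ and $x\in\mathcal X$ represented by $(S_1,S_2,\psi)$, let $\bW_\ep(x)\in M_d^N$ be the tuple of values at the nodes of $T(P_\ep,Q_\ep)$, where
\begin{equation}\label{eq:PQ}
P_\ep=\begin{bmatrix}I-\ep^2S_1\\ \ep q\psi\end{bmatrix},\qquad
Q_\ep=\begin{bmatrix}-\ep q\psi&\ I-\ep^2S_2\end{bmatrix}.
\end{equation}
The map $x\mapsto\bW_\ep(x)$ is affine.

\begin{proposition}\label{prop:limit}
If $c\in\Omega$ is real and $t\in\R$, then
\[
\gamma\bigl(\bW_\ep(x(c)+te)\bigr)=1+t\ep^2+o(\ep^2)\qquad\text{as }\ep\to0 .
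\]
\end{proposition}

\begin{proof}
Write the left side as $\gamma_\ep=1+t_\ep\ep^2$. Represent $x(c)+te$ by $(S_1-tI,S_2-tI,\psi_c)$, with $S_1,S_2$ as in \eqref{eq:S}. For this representative, multiplication in \eqref{eq:PQ} gives
\[
P_\ep P_\ep^*+Q_\ep^*Q_\ep=(1+2t\ep^2)I+O(\ep^3)
\]
uniformly on $\T$. By Lemma~\ref{lem:shift} and the maximum principle, $\limsup t_\ep\le t$.

For the reverse inequality, take an interpolant of norm $\gamma_\ep$, divide it by $\gamma_\ep$, and apply Lemma~\ref{lem:shift}. We obtain bounded holomorphic functions
\[
P=\begin{bmatrix}P_1\\P_2\end{bmatrix},\qquad Q=\begin{bmatrix}Q_2&Q_1\end{bmatrix},
\]
depending on $\ep$, which agree with $P_\ep/\gamma_\ep$ and $Q_\ep/\gamma_\ep$ at the nodes and satisfy
\[
\Delta\bydef I-PP^*-Q^*Q\succeq0\quad\text{a.e. on }\T .
\]
Put $E_1=2\re(I-P_1)$ and $E_2=2\re(I-Q_1)$. Since $P$ and $Q$ are contractions,
\begin{equation}\label{eq:E}
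\begin{aligned}
E_1&\succeq(I-P_1)^*(I-P_1)+P_2^*P_2,\\
E_2&\succeq(I-Q_1)(I-Q_1)^*+Q_2Q_2^* .
\end{aligned}
\end{equation}
Also $\tr\Delta\le\tr(I-P_1^*P_1)+\tr(I-Q_1Q_1^*)\le\tr(E_1+E_2)$.

At the nodes, $\gamma_\ep(I-P_1)$ agrees with $\ep^2\bigl((t_\ep-t)I+S_1\bigr)$, and similarly for $Q_1$. Hence
\begin{equation}\label{eq:balance}
\frac{\gamma_\ep}{\ep^2}\int_\T\tr(BE_1+KE_2)\,d\mu=(t_\ep-t)[c,e]+\langle\mathcal T_c\psi_c,\psi_c\rangle .
\end{equation}
The left side is non-negative and $[c,e]>0$. So $t_\ep$ is bounded, $\gamma_\ep\to1$, and $E_1,E_2,\Delta$ are $O(\ep^2)$ in $L^1$. By \eqref{eq:E}, the functions $P_2$, $Q_2$, $I-P_1$ and $I-Q_1$ are $O(\ep)$ in $L^2$. The lower left block of $\Delta$ is $\Delta_{21}=-P_2P_1^*-Q_1^*Q_2$. Therefore
\begin{equation}\label{eq:tie}
P_2+Q_2=P_2(I-P_1)^*+(I-Q_1)^*Q_2-\Delta_{21}=O(\ep^2)\quad\text{in }L^1 .
\end{equation}

Choose a sequence $\ep\to0$ along which $t_\ep$ tends to its lower limit $t_*$ and $P_2/(\ep q)$ converges weakly in $H^2$ to some $\psi$. By \eqref{eq:tie}, $Q_2/(\ep q)$ converges weakly to $-\psi$. From \eqref{eq:E}, \eqref{eq:balance} and weak lower semicontinuity,
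\[
\langle\mathcal T_c\psi,\psi\rangle\le(t_*-t)[c,e]+\langle\mathcal T_c\psi_c,\psi_c\rangle .
\]
The functions $\psi$ and $\psi_c$ agree at the nodes, so $\langle\psi,C\rangle=\langle\psi_c,C\rangle$. Since $\psi_c$ maximizes $J_c$, we have $\langle\mathcal T_c\psi,\psi\rangle\ge\langle\mathcal T_c\psi_c,\psi_c\rangle$. Thus $t_*\ge t$.
\end{proof}

\begin{remark}
The relation \eqref{eq:tie} is what distinguishes the numerical radius. Under an operator norm constraint, $P_2$ and $Q_2$ would be independent, and each would carry a weight on one side only. Here they are tied together, so one function $\psi$ carries both weights.
\end{remark}

\subsection{Non-degeneracy of the limit}
Let $\mathcal R$ be the space of real trigonometric polynomials of degree at most $N-1$; it has dimension $2N-1\ge3$. The function $\psi_c$ does not change if $c$ is multiplied by a scalar or translated by an element of
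\[
\mathcal N\bydef\{(-\sigma I,\sigma I,0):\sigma\in\mathcal R\}.
\]
We remove this freedom by working in the affine space
\[
\mathcal A\bydef\Bigl\{c\in\mathcal C:\ \tr B\equiv p,\ \int_\T\tr(K-I)\,d\mu=0\Bigr\}.
\]
Note that $[c,e]$ is a positive constant on $\mathcal A$. Let $\mathcal X_0\subset\mathcal X$ be the annihilator of $\mathcal N$, and put
\[
n\bydef\dim\mathcal X_0=\dim\mathcal A+1 .
\]
Then $e\in\mathcal X_0$, and $x(c)\in\mathcal X_0$ by \eqref{eq:envelope}.

\begin{lemma}\label{lem:nondeg}
There is a real point $c^0\in\mathcal A\cap\Omega$ such that $(c,t)\mapsto x(c)+te$ is a diffeomorphism from a neighbourhood of $(c^0,0)$ in $\mathcal A\times\R$ onto an open subset of $\mathcal X_0$.
\end{lemma}

\begin{proof}
Choose $k_1,\dots,k_p,b_1,\dots,b_p\in\mathcal R$ close to $1$ so that the sums $u_{ij}=k_i+b_j$ have the following properties.
\begin{enumerate}
\item[(a)] Each $u_{ij}$ has $N-1$ simple zeros in $1<|z|<\infty$. These $p^2(N-1)$ points are distinct, and none is a zero of $q$.
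\item[(b)] For $i\ne i'$ and $j\ne j'$, the functions $u_{ij},u_{ij'},u_{i'j}$ are linearly independent.
\end{enumerate}
Both properties hold generically. Indeed, each requirement is the non-vanishing of a polynomial in one, two or three sums that can be prescribed independently in $\mathcal R$.

Put $K=\diag(k_i)$ and $B=\diag(b_j)$. After a small translation in $\mathcal N$ and a scaling, which preserve (a) and (b), we may assume that the equations of $\mathcal A$ hold. Let $C$ be the constant matrix with all entries $1$, and let $c^0=(B,K,C)$. Write $u_{ij}=|v_{ij}|^2$ on $\T$ with $v_{ij}$ an outer polynomial. The $(i,j)$ entry of $\psi=\psi_{c^0}$ is then $1/(\overline{v_{ij}(0)}\,v_{ij})$.

The two spaces have the same dimension, so it is enough to show that the derivative is injective. Denote by dots the derivatives in a direction $(\dot c,\dot t)$, and suppose that $\dot x+\dot te=0$. As $\psi$ is a critical point of $J_{c^0}$, \eqref{eq:envelope} gives
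\begin{equation}\label{eq:euler}
[c^0,\dot x]=0 .
\end{equation}
Hence $\dot t=0$ and $\dot x=0$. Differentiating \eqref{eq:toeplitz} gives
\[
\mathcal T_{c^0}\dot\psi=\dot C-\Pi_+(\dot K\psi+\psi\dot B).
\]
Together with \eqref{eq:envelope}, this yields $0=[\dot c,\dot x]=2\langle\mathcal T_{c^0}\dot\psi,\dot\psi\rangle$. So $\dot\psi=0$, and $\Pi_+$ annihilates the rational function $\dot K\psi+\psi\dot B-\dot C$. This function therefore has no poles in $|z|>1$.

Taking the residue at a zero $z_0$ of $v_{ij}$ and using (a), we find
\[
\dot K(z_0)E_{ij}+E_{ij}\dot B(z_0)=0,
\]
where $E_{ij}$ is the matrix unit. Thus each off-diagonal entry of $\dot K$ and $\dot B$ has at least $p(N-1)>2N-2$ zeros, and so vanishes. The function $\dot K_{ii}+\dot B_{jj}\in\mathcal R$ vanishes at the zeros of $v_{ij}$ and at their reflections, so it equals $\tau_{ij}u_{ij}$ with $\tau_{ij}\in\R$.

Both $u_{ij}$ and $\tau_{ij}u_{ij}$ are sums of a function of $i$ and a function of $j$. By (b), this forces all $\tau_{ij}$ to have one value $\tau$. Consequently $\dot K=\tau K+\sigma I$ and $\dot B=\tau B-\sigma I$ for some $\sigma\in\mathcal R$. Since $\dot c$ is tangent to $\mathcal A$, we get first $\sigma=\tau$ and then $\tau=0$. So $\dot K=\dot B=0$, and finally $\dot C=0$.
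\end{proof}

We can now combine the results of this section with Lemma~\ref{lem:upper}. Let $\mathcal A_\C$ be the complexification of $\mathcal A$. Consider the holomorphic immersion
\[
\Phi(c,t)\bydef\bigl(c,\,x(c)+te\bigr),\qquad(c,t)\in(\mathcal A_\C\cap\Omega)\times\C ,
\]
whose domain is convex and has dimension $n$.

\begin{theorem}\label{thm:hilbert}
Suppose that a deciding set or its complement has an $(s,\delta)$-description with $\delta\ge2$. Then there is a non-empty open set $U\subset(\mathcal A\cap\Omega)\times\R$ such that
\[
H_{\Phi(U)}(k)\le(2\delta+1)^{3s}\binom{k+n}{n}\qquad(k\ge0).
\]
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:nondeg}, the formula $g(x(c)+te)=t$ defines a smooth function near a small closed ball $\mathbb B\subset\mathcal X_0$. The identity \eqref{eq:euler} holds at every real $c\in\Omega$, so the differential of $g$ at $x(c)+te$ is $[c,\cdot]/[c,e]$. Distinct points of $\mathcal A$ define distinct functionals on $\mathcal X_0$, and $[c,e]$ is constant on $\mathcal A$. So $c$ is an affine function of $\nabla g$. Hence $\Phi(U)$ is an affine image of the graph of $\nabla g$, where $U$ corresponds to the interior of $\mathbb B$.

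The functions $f_\ep(x)=\ep^{-2}\bigl(\gamma(\bW_\ep(x))-1\bigr)$ are convex. By Proposition~\ref{prop:limit} they converge pointwise to $g$ near $\mathbb B$, and hence uniformly on $\mathbb B$. If $S$ is the deciding set, then for $\bW\ne0$,
\[
\gamma(\bW)=\inf\{r>0:\bW/r\in S\}=\sup\{r>0:\bW/r\notin S\}.
\]
Let $\pi(V)$, with $V\subset\R^s$, be the given description. Consider the equations
\[
y\in V,\qquad r=r_1^2,\qquad r_1r_2=1,\qquad\bW_\ep(x)=r\,\pi(y)
\]
in the variables $x$ and $(y,r,r_1,r_2)\in\R^{s+3}$. They have degree at most $\delta$. If $\pi(V)=S$, then $f_\ep(x)$ is the infimum of $\ep^{-2}(r-1)$ over their solutions. If $\pi(V)$ is the complement of $S$, then $-f_\ep(x)$ is the infimum of $-\ep^{-2}(r-1)$. Lemma~\ref{lem:upper}, applied to $g$ or to $-g$, gives the bound with constant $(2\delta+1)^{n+s+3}$.

Finally, $\pi(V)$ has non-empty interior, so $s\ge2Nd^2\ge n$. Thus $n+s+3\le3s$.
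\end{proof}

\section{Non-existence of a Pick-type criterion}\label{sec:main}

It remains to find a zero of very high multiplicity for Lemma~\ref{lem:count}. We take $p=3\ell$ with $\ell\ge16$.

\subsection{Resolvents of a pencil on a grid}
We use the following theorem. It is the case of $\mathfrak{gl}_\ell$ of the statement that the generators of a Mishchenko--Fomenko algebra form a regular sequence.

\begin{theorem}[Ovsienko \cite{Ovsienko}; Moreau {\cite[Theorem~1.2]{Moreau}}]\label{thm:OM}
If $A\in M_\ell$ has distinct eigenvalues, then the variety
\[
\{X\in M_\ell:\ \det(bI+X+wA)=\det(bI+wA)\ \text{ for all }b,w\in\C\}
\]
has dimension $\ell(\ell-1)/2$.
\end{theorem}

Fix the following data:
\begin{itemize}
\item a small traceless matrix $A=\diag(a_1,\dots,a_\ell)$ with distinct entries;
\item small, distinct, non-zero numbers $\alpha_1,\dots,\alpha_{2\ell}$ with sum zero;
\item distinct numbers $\beta_1,\dots,\beta_p$ close to $1$ with sum $p$;
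\item a small number $\tau\ne0$.
\end{itemize}
Let $\mathbf 1$ denote a matrix or column of ones, of the size the context requires. For a traceless $X\in M_\ell$ near $0$, define $c(X)=(B,K,C)$ on $\C^p=\C^\ell\oplus\C^{2\ell}$ by
\[
B=\diag(\beta_j),\qquad
K(\zeta)=\begin{bmatrix}I+X+\zeta A&0\\-\tau\mathbf 1&I-\overline\zeta\,\diag(\alpha_i)\end{bmatrix},\qquad
C=\begin{bmatrix}\mathbf 1\\0\end{bmatrix}.
\]
We take the conjugate copy of $C$ to be its actual conjugate. Then $X\mapsto c(X)$ is an injective affine map into $\mathcal A_\C\cap\Omega$. Put $b_j=1+\beta_j$ and
\[
f_X(b,w)\bydef\mathbf 1^{\mathrm T}(bI+X+wA)^{-1}\mathbf 1 .
\]

\begin{lemma}\label{lem:grid}
For $1\le i,j\le2\ell$, the $(\ell+i,j)$ entry of $\psi_{c(X)}(0)$ equals $\tau b_j^{-1}f_X(b_j,\alpha_i/b_j)$.
\end{lemma}

\begin{proof}
Since $B$ is constant and diagonal, the equation $\mathcal T_c\psi=C$ splits into columns. In column $j$, the first $\ell$ rows have an analytic symbol, and their solution is $(b_jI+X+zA)^{-1}\mathbf 1$. The entry $u$ in row $\ell+i$ therefore satisfies
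\[
b_ju(z)-\alpha_i\,\frac{u(z)-u(0)}{z}=\tau f_X(b_j,z)\qquad(z\in\D).
\]
At $z=\alpha_i/b_j$, the left side equals $b_ju(0)$.
\end{proof}

Let $\mathcal G$ be the linear span of the germs, at $0$ in the space of traceless matrices, of the functions
\[
X\longmapsto f_X(b_j,\alpha_i/b_j)-f_0(b_j,\alpha_i/b_j),\qquad1\le i,j\le2\ell .
\]

\begin{lemma}\label{lem:mult}
Put $r=\lceil\ell^2/4\rceil$ and $L=\lfloor\sqrt\ell/2\rfloor$. There are an $r$-dimensional space $\mathcal S$ of traceless matrices and $g_1,\dots,g_r\in\mathcal G$ whose restrictions to $\mathcal S$ have an isolated common zero at $0$, with
\[
\dim\mathcal O_{\mathcal S,0}/(g_1,\dots,g_r)\ge L^r .
\]
\end{lemma}

\begin{proof}
Put $\chi_X(b,w)=\det(bI+X+wA)$, and suppose that all members of $\mathcal G$ vanish at $X$. The polynomial $\chi_X\chi_0(f_X-f_0)$ in $(b,w)$ has degree at most $2\ell-1$. It has $2\ell$ zeros on each of the $2\ell$ lines $b=b_j$, so it vanishes identically. Thus
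\[
f_X=f_0=\sum_{k=1}^\ell\frac1{b+wa_k}.
\]
Each of the $\ell$ distinct linear forms $b+wa_k$ must then divide $\chi_X$, whence $\chi_X=\chi_0$. By Theorem~\ref{thm:OM}, the common zero set of $\mathcal G$ has dimension at most $\ell(\ell-1)/2$ at $0$.

Next let $R=(bI+wA)^{-1}$. The term of degree $k$ in the Taylor series of $X\mapsto f_X$ is $(-1)^k\mathbf 1^{\mathrm T}R(XR)^k\mathbf 1$. Multiplied by $\chi_0^{k+1}$, it is a homogeneous polynomial in $(b,w)$ of degree $(\ell-1)(k+1)$. As a function on the grid, this term therefore lies in a space of dimension at most $\ell(k+1)$ that does not depend on $X$. So the subspace $\mathcal G_L\subset\mathcal G$ of germs vanishing to order at least $L$ has codimension at most
\[
\sum_{k=1}^{L-1}\ell(k+1)\le\ell L^2\le\ell^2/4 .
\]

One more equation lowers the dimension of a germ of an analytic set by at most one. Hence the common zero set of $\mathcal G_L$ has dimension at most $\ell(\ell-1)/2+\ell^2/4$ at $0$. Its codimension among traceless matrices is at least $\ell^2/4+\ell/2-1\ge r$. A generic subspace $\mathcal S$ of dimension $r$ therefore meets it in an isolated point at $0$.

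Choose $g_1,\dots,g_r\in\mathcal G_L$ successively, so that none vanishes identically on a positive-dimensional component of the common zero set in $\mathcal S$ of its predecessors. They form a system of parameters of $\mathcal O_{\mathcal S,0}$ contained in the $L$-th power of the maximal ideal. The quotient by such a system has dimension at least $L^r$; see \cite[\S14]{Matsumura}.
\end{proof}

\subsection{The lower bound}
We are now ready for the main theorem.

\begin{theorem}\label{thm:main}
Let $N\ge2$, $d\ge192$ and $\ell=\lfloor d/12\rfloor$. Suppose that $S\subset M_d^N$ decides the $\nu$-interpolation problem, and that $S$ or its complement has an $(s,\delta)$-description with $\delta\ge2$. Then
\[
s\log(2\delta+1)\ \ge\ \frac{\ell^2}{12}\,\log\Bigl\lfloor\frac{\sqrt\ell}{2}\Bigr\rfloor .
\]
In particular, $s\log\delta\ge c_0\,d^2\log d$ for an absolute constant $c_0>0$.
\end{theorem}

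\begin{proof}
We have $\ell\ge16$, and $p=3\ell$ satisfies $d\ge4p$. By Theorem~\ref{thm:hilbert}, Lemma~\ref{lem:count} applies to $\Phi$ with $D=(2\delta+1)^{3s}$. Take $\mathcal S$ and $g_1,\dots,g_r$ from Lemma~\ref{lem:mult}. We choose $n$ affine functions of $\Phi(c,t)$ that vanish at $(c(0),0)$.

By Lemma~\ref{lem:grid}, there are affine functions $G_1,\dots,G_r$ of $\psi_c(0)$ that take the values $g_1(X),\dots,g_r(X)$ when $c=c(X)$. They are affine functions of $x(c)+te$ and do not depend on $t$. Let $G_{r+1},\dots,G_{n-1}$ be affine functions of $c$ that cut out the $r$-dimensional affine subspace $c(\mathcal S)$ of $\mathcal A_\C$. Finally, with $c^1=(I,I,0)$, put
\[
G_n=[c^1,\,x(c)+te-x(c(0))].
\]

Since $[c^1,e]\ne0$, the equation $G_n=0$ determines $t$ as a holomorphic function of $c$. Therefore, at $(c(0),0)$,
\[
\mathcal O/(G_1,\dots,G_n)\cong\mathcal O_{\mathcal S,0}/(g_1,\dots,g_r).
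\]
Lemmas~\ref{lem:count} and~\ref{lem:mult} give $L^r\le(2\delta+1)^{3s}$. Taking logarithms completes the proof.
\end{proof}

\begin{corollary}\label{cor:main}
For any $N\ge2$ distinct nodes, the $\nu$-interpolation problem does not admit a Pick-type criterion. More precisely, for each $k$ there is neither an existential nor a universal criterion of order $k$ once $d$ is sufficiently large.
\end{corollary}

\begin{proof}
By Lemma~\ref{lem:encode}, such a criterion would give $s\log\delta=O(d^2)$, contrary to Theorem~\ref{thm:main}.
\end{proof}

The sets of solvable data are closed under direct sums and isometric compressions, so they form a matrix convex set. For linear matrix inequalities, Theorem~\ref{thm:main} takes the following form.

\begin{corollary}\label{cor:sdp}
Suppose that the set of solvable data in $M_d^N$ is an affine image of an affine section of the cone of positive semi-definite $n_d\times n_d$ matrices. Then $n_d\ge c_1\,d\sqrt{\log d}$ for all large $d$, with an absolute constant $c_1>0$. In particular, the solvable data do not form a projection of a free spectrahedron.
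\end{corollary}

\begin{proof}
Writing a positive semi-definite matrix as $R^*R$ gives a $(2n_d^2+2Nd^2,2)$-description, and Theorem~\ref{thm:main} applies. A projection of a free spectrahedron has $n_d=O(d)$.
\end{proof}

\section{Interpolation for the other operator radii}\label{sec:radii}

Let $1\le\rho<\infty$. A matrix $T$ belongs to the class $C_\rho$ of Sz.-Nagy and Foias if there is a unitary $U$ on a larger space such that $T^k$ is the compression of $\rho U^k$ for all $k\ge1$. By \cite[Section~I.11]{NF}, this holds if and only if
\begin{equation}\label{eq:Crho}
\|zTx\|\le\|\rho x-(\rho-1)zTx\|\qquad(x\in\C^d,\ |z|\le1).
\end{equation}
(The accompanying condition on the spectrum follows from \eqref{eq:Crho} by testing on eigenvectors.) The operator radius is
\[
w_\rho(T)=\inf\{t>0:T/t\in C_\rho\},
\]
and $w_\infty$ is the spectral radius. We have $w_1=\|\cdot\|$ and $w_2=\nu$ \cite{Holbrook}. The \emph{$w_\rho$-interpolation problem} is obtained by putting $w_\rho$ in place of $\nu$.

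\subsection{A sharp inequality for the norm and the determinant}
Fix $1<\rho<\infty$, and put
\[
\kappa=\rho(2-\rho)=1-(\rho-1)^2,\qquad\iota(a)=\frac{1-a}{1-\kappa a}.
\]
The map $\iota$ is a decreasing involution of $(0,1)$ with fixed point $1/\rho$. The next lemma is a form of Durszt's factorization \cite{Durszt}; we include a proof for matrices.

\begin{lemma}\label{lem:Durszt}
If $0\prec A\prec I$ and $\|G\|\le1$, then $T=\rho\,\iota(A)^{1/2}GA^{1/2}$ belongs to $C_\rho$. Every invertible $T$ with $w_\rho(T)<1$ has this form with $G$ unitary.
\end{lemma}

\begin{proof}
For all vectors $x,y$, expansion gives
\begin{align*}
\|\rho x-(\rho-1)y\|^2-\|y\|^2={}&\rho^2\langle Ax,x\rangle-\langle\iota(A)^{-1}y,y\rangle\\
&+\|\rho(I-A)^{1/2}x-(\rho-1)(I-A)^{-1/2}y\|^2 .
\end{align*}
Taking $y=zTx$ proves \eqref{eq:Crho}.

Conversely, let $T$ be invertible with $w_\rho(T)<1$, and put $D(z)=\rho I-(\rho-1)zT$. On a disk of radius greater than one, \eqref{eq:Crho} shows that $D(z)$ is invertible and $\|zTD(z)^{-1}\|\le1$. By the Schwarz lemma, $D^*D-T^*T\succ0$ on $\T$. The matrix Fej\'er--Riesz theorem gives
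\[
D(\zeta)^*D(\zeta)-T^*T=(U-\zeta V)^*(U-\zeta V)\qquad(\zeta\in\T),
\]
with $U$ invertible. Comparing coefficients,
\[
U^*V=\rho(\rho-1)T,\qquad U^*U+V^*V=\rho^2I-\kappa T^*T .
\]
Put $A=I-\rho^{-2}U^*U\prec I$. The function $(U-zV)D(z)^{-1}$ is strictly contractive on $\T$, because $T$ is invertible. Its value at $0$ is $U/\rho$, so $A\succ0$. Eliminating $V$ gives $\rho^2A=T^*\iota(A)^{-1}T$, which says that $G=\rho^{-1}\iota(A)^{-1/2}TA^{-1/2}$ is unitary.
\end{proof}

Direct differentiation gives
\[
-\frac{d\log\iota(a)}{d\log a}=\frac{1-\kappa}{a^{-1}+\kappa a-1-\kappa}.
\]
The right side increases strictly from $0$ to $\infty$ on $(0,1)$, and equals $1$ at $a=1/\rho$. Hence $\log\iota(a)$ is a strictly concave function of $\log a$, and $a\,\iota(a)\le\rho^{-2}$. Moreover, for $t>0$ the maximum
\[
\Psi(t)\bydef\max_{0<a<1}\bigl[(1+t)\log(\rho a)+t\log(\rho\,\iota(a))\bigr]
\]
is attained at a unique point $a(t)>1/\rho$, determined by
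\[
a^{-1}+\kappa a=2-\frac{1-\kappa}{1+t}.
\]
Differentiating this equation and using $(a^{-1}-\kappa a)^2=(a^{-1}+\kappa a)^2-4\kappa$, we obtain
\begin{equation}\label{eq:phi}
\frac{a'(t)}{a(t)}=-(\rho-1)\,\varphi(t),\qquad\varphi(t)\bydef\frac1{(1+t)\sqrt{(2t+1)^2-\kappa}} .
\end{equation}

\begin{lemma}\label{lem:normdet}
If $d\ge2$, $T\in M_d\cap C_\rho$ and $t>0$, then
\[
\log\|T\|+t\log|\det T|\le\Psi(t).
\]
\end{lemma}

\begin{proof}
We may assume that $T$ is invertible and, by continuity, that $w_\rho(T)<1$. Let $a_1\ge\dots\ge a_d$ be the eigenvalues of the matrix $A$ in Lemma~\ref{lem:Durszt}. Then
\[
\|T\|^2\le\rho^2a_1\,\iota(a_d),\qquad|\det T|^2=\prod_{i=1}^d\rho^2a_i\,\iota(a_i).
\]
Use these in $2\log\|T\|+2t\log|\det T|$. The terms containing $a_1$ contribute at most $\Psi(t)$. So do the terms containing $a_d$, since $\iota$ is an involution. The remaining terms are non-positive.
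\end{proof}

\subsection{Transcendence of the solvability condition}
Lemma~\ref{lem:normdet} allows us to solve a family of two-point extremal problems exactly.

\begin{theorem}\label{thm:radii}
Let $1<\rho<\infty$ with $\rho\ne2$, and let $N,d\ge2$. No semialgebraic subset of $M_d^N$ decides the $w_\rho$-interpolation problem.
\end{theorem}

\begin{proof}
Suppose that one does. Its closure is the set of solvable data, by Montel's theorem and homogeneity. By the Tarski--Seidenberg theorem, the planar set
\[
\mathcal B\bydef\bigl\{(\|F(0)\|,|\det F(\lambda_2)|):\ F:\D\to M_d\cap C_\rho\text{ holomorphic}\bigr\}
\]
is then semialgebraic. Let $\mathsf p$ be the Poisson kernel of $\lambda_2\ne0$.

\smallskip
\noindent\emph{Step 1: an arc of $\partial\mathcal B$.}
For $t>0$, subharmonicity and Lemma~\ref{lem:normdet} give
\begin{equation}\label{eq:calib}
\log\|F(0)\|+t\log|\det F(\lambda_2)|\le\int_\T\Psi(t\mathsf p)\,dm
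\end{equation}
for every $F$ as above. Let $u$ and $v$ be outer functions with $|u|=a(t\mathsf p)$ and $|v|=\iota(a(t\mathsf p))$ on $\T$, and put
\[
F_t=\rho\begin{bmatrix}0&u\\v&0\end{bmatrix}\oplus I_{d-2}.
\]
By concavity and Jensen's inequality, $|v|\le\iota(|u|)$ in $\D$. So $F_t(z)\in C_\rho$, by Lemma~\ref{lem:Durszt} with $A=\diag(\iota(|u(z)|),|u(z)|,1/\rho,\dots,1/\rho)$. Since $|u|>1/\rho>|v|$, the corresponding point $(\xi(t),\eta(t))$ of $\mathcal B$ is given by
\[
\log\xi(t)=\int_\T\log(\rho|u|)\,dm,\qquad\log\eta(t)=\int_\T\mathsf p\,\log(\rho^2|uv|)\,dm .
\]
It gives equality in \eqref{eq:calib}. Thus $t\mapsto(\xi(t),\eta(t))$ is a real-analytic arc in $\partial\mathcal B$. For fixed $t$, the function $t'\mapsto\log\xi(t')+t\log\eta(t')$ is largest at $t'=t$. This and \eqref{eq:phi} give
\begin{equation}\label{eq:slope}
\frac{\xi'}{\xi}+t\,\frac{\eta'}{\eta}=0,\qquad\frac{\xi'}{\xi}=-(\rho-1)\,J(t),
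\end{equation}
where
\[
J(t)\bydef\int_\T\mathsf p\,\varphi(t\mathsf p)\,dm>0 .
\]

\smallskip
\noindent\emph{Step 2: $J$ is algebraic.}
The boundary of a semialgebraic planar set lies on an algebraic curve. Let $R$ be a non-zero polynomial of least degree vanishing on our arc. Differentiating and using \eqref{eq:slope}, we get $t\,\xi R_\xi=\eta R_\eta$ along the arc. By minimality, $R_\xi$ and $R_\eta$ do not both vanish identically there, so $R_\xi$ does not. Hence $t$ belongs to the field $\R(\xi,\eta)$, which has transcendence degree one. It follows that $\xi$ is an algebraic function of $t$, and therefore so is $J$.

\smallskip
\noindent\emph{Step 3: $J$ is not algebraic.}
Both $\varphi$ and $J$ are holomorphic near $0$. Since $\rho\ne2$, we have $\kappa\ne0$, and $\varphi$ has two distinct branch points $(-1\pm\sqrt\kappa)/2$. Put $t_0=(-1+\sqrt\kappa)/2$, where $\sqrt\kappa$ is positive or purely imaginary. The segment $[0,t_0]$ contains neither the other branch point nor $-1$. So $\varphi$ continues analytically along $[0,t_0)$, and
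\[
\varphi(\theta t_0)=c_2(1-\theta)^{-1/2}+O(1)\qquad(0\le\theta<1)
\]
for some $c_2\ne0$. Let $\mathsf p_0=\max\mathsf p=\mathsf p(\zeta_0)$. Then $J$ continues analytically along $[0,t_0/\mathsf p_0)$, and
\[
J(\theta t_0/\mathsf p_0)=c_2\int_\T\frac{\mathsf p\,dm}{\sqrt{1-\theta\,\mathsf p/\mathsf p_0}}+O(1).
\]
As $\theta\to1$, the quantity $1-\theta\,\mathsf p(\zeta)/\mathsf p_0$ is comparable to $(1-\theta)+|\zeta-\zeta_0|^2$. So $|J(\theta t_0/\mathsf p_0)|$ is comparable to $\log\frac1{1-\theta}$. By Puiseux's theorem, an unbounded branch of an algebraic function grows like a power of $1/(1-\theta)$. This contradicts Step~2.
\end{proof}

Combining the two obstructions gives the classification announced in the Introduction.

\begin{corollary}\label{cor:class}
Let $1\le\rho\le\infty$, and fix any $N\ge2$ distinct nodes. The $w_\rho$-interpolation problem admits a Pick-type criterion if and only if $\rho=1$ or $\rho=\infty$.
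\end{corollary}

\begin{proof}
The criteria for $\rho=1$ and $\rho=\infty$ are those of Example~\ref{ex:known}. The case $\rho=2$ is Corollary~\ref{cor:main}. For the remaining $\rho$, a criterion would define a semialgebraic deciding set for $d=2$, contrary to Theorem~\ref{thm:radii}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Abrahamse} Abrahamse, M. B. {\em The Pick interpolation theorem for finitely connected domains}. Michigan Math. J. 26 (1979), 195--203.

\bibitem{AM} Agler, J.; McCarthy, J. E. {\em Nevanlinna-Pick interpolation on the bidisk}. J. Reine Angew. Math. 506 (1999), 191--204.

\bibitem{ABDS} Ahmed, H.; Bhowmik, M.; Das, B. K.; Sau, H. {\em Interpolation, factorization, and approximation in the numerical radius unit ball}. arXiv preprint, November 2026.

\bibitem{Ando} Ando, T. {\em Structure of operators with numerical radius one}. Acta Sci. Math. (Szeged) 34 (1973), 11--15.

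\bibitem{BBtH} Ball, J. A.; Bolotnikov, V.; ter Horst, S. {\em A constrained Nevanlinna-Pick interpolation problem for matrix-valued functions}. Indiana Univ. Math. J. 59 (2010), 15--51.

\bibitem{BPR} Basu, S.; Pollack, R.; Roy, M.-F. {\em Algorithms in real algebraic geometry}. Second edition. Springer-Verlag, Berlin, 2006.

\bibitem{BenOr} Ben-Or, M. {\em Lower bounds for algebraic computation trees}. Proc. 15th ACM Symposium on Theory of Computing (1983), 80--86.

\bibitem{BFT} Bercovici, H.; Foias, C.; Tannenbaum, A. {\em A spectral commutant lifting theorem}. Trans. Amer. Math. Soc. 325 (1991), 741--763.

\bibitem{CW} Cole, B. J.; Wermer, J. {\em Ando's theorem and sums of squares}. Indiana Univ. Math. J. 48 (1999), 767--791.

\bibitem{DPRS} Davidson, K. R.; Paulsen, V. I.; Raghupathi, M.; Singh, D. {\em A constrained Nevanlinna-Pick interpolation problem}. Indiana Univ. Math. J. 58 (2009), 709--732.

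\bibitem{DM} Dritschel, M. A.; McCullough, S. {\em Test functions, kernels, realizations and interpolation}. Operator theory, structured matrices, and dilations, 153--179. Theta, Bucharest, 2007.

\bibitem{Durszt} Durszt, E. {\em Factorization of operators in $C_\rho$ classes}. Acta Sci. Math. (Szeged) 37 (1975), 195--199.

\bibitem{FS} Fawzi, H.; Safey El Din, M. {\em A lower bound on the positive semidefinite rank of convex bodies}. SIAM J. Appl. Algebra Geom. 2 (2018), 126--139.

\bibitem{Frankel} Frankel, S. {\em Complex geometry of convex domains that cover varieties}. Acta Math. 163 (1989), 109--149.

\bibitem{GPT} Gouveia, J.; Parrilo, P. A.; Thomas, R. R. {\em Lifts of convex sets and cone factorizations}. Math. Oper. Res. 38 (2013), 248--264.

\bibitem{HKM} Helton, J. W.; Klep, I.; McCullough, S. {\em The tracial Hahn-Banach theorem, polar duals, matrix convex sets, and projections of free spectrahedra}. J. Eur. Math. Soc. 19 (2017), 1845--1897.

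\bibitem{HM} Helton, J. W.; McCullough, S. {\em Every convex free basic semi-algebraic set has an LMI representation}. Ann. of Math. (2) 176 (2012), 979--1013.

\bibitem{Holbrook} Holbrook, J. A. R. {\em On the power-bounded operators of Sz.-Nagy and Foia\c{s}}. Acta Sci. Math. (Szeged) 29 (1968), 299--310.

\bibitem{Matsumura} Matsumura, H. {\em Commutative ring theory}. Cambridge University Press, Cambridge, 1986.

\bibitem{Moreau} Moreau, A. {\em A remark on Mishchenko-Fomenko algebras and regular sequences}. Selecta Math. (N.S.) 24 (2018), 2651--2657. arXiv:1703.00880.

\bibitem{Ovsienko} Ovsienko, S. {\em Strongly nilpotent matrices and Gelfand-Zetlin modules}. Linear Algebra Appl. 365 (2003), 349--367.

\bibitem{Pick} Pick, G. {\em \"Uber die Beschr\"ankungen analytischer Funktionen, welche durch vorgegebene Funktionswerte bewirkt werden}. Math. Ann. 77 (1915), 7--23.

\bibitem{Rosenblatt} Rosenblatt, M. {\em A multi-dimensional prediction problem}. Ark. Mat. 3 (1958), 407--424.

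\bibitem{Sarason} Sarason, D. {\em Generalized interpolation in $H^\infty$}. Trans. Amer. Math. Soc. 127 (1967), 179--203.

\bibitem{Strassen} Strassen, V. {\em Die Berechnungskomplexit\"at von elementarsymmetrischen Funktionen und von Interpolationskoeffizienten}. Numer. Math. 20 (1973), 238--251.

\bibitem{NF} Sz.-Nagy, B.; Foias, C. {\em Harmonic analysis of operators on Hilbert space}. North-Holland, Amsterdam, 1970.

\end{thebibliography}
\end{document}
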